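\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}

\begin{document}

\title{On the inducibility of sparse abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pippenger and Golumbic showed in 1975 that every $k$-vertex graph has inducibility at least $k!/(k^k-k)$, and conjectured that cycles attain this bound. Their conjecture was recently confirmed for long cycles. We prove that the bound is attained by every large connected abelian Cayley graph of bounded degree, provided that every coset contained in its connection set is symmetric. This covers all large vertex-transitive graphs of prime order and bounded positive degree. We also prove that the bound is attained by every large connected circulant, of any degree, whose generators are at most $k^{1/9}$.
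\end{abstract}

\maketitle

\section{Introduction}

How many induced copies of a given graph can a large graph contain? For a graph $H$ on $k$ vertices, let $I_H(n)$ be the largest number of vertex sets inducing $H$ in an $n$-vertex graph. The \emph{inducibility} of $H$ is $\ind(H)=\lim_{n\to\infty} I_H(n)/\binom{n}{k}$. Pippenger and Golumbic~\cite{PG}, who introduced it, used the iterated blow-up of $H$ to show that
\begin{equation}\label{eq:lower}
\ind(H)\geq \frac{k!}{k^k-k},
\end{equation}
and asked which graphs have the smallest inducibility. Call $H$ a \emph{minimiser} if equality holds in~\eqref{eq:lower}. They proposed the following examples.

\begin{conj}[\cite{PG}]\label{conj:PG}
The cycle $C_k$ is a minimiser for every $k\geq 5$.
\end{conj}

The upper bound in~\cite{PG} exceeds the conjectured value by a factor of about $2e$. Hefetz and Tyomkyn~\cite{HT} lowered this factor to $128e/81$, and Kr\'al', Norin and Volec~\cite{KNV} lowered it to $2$. Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} settled the case $k=5$, and two recent preprints~\cite{LC,LPC} prove the conjecture for all sufficiently large $k$.

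Other known minimisers are much denser. Fox, Huang and Lee~\cite{FHL} showed that almost every graph is one (see also Yuster~\cite{Yu}). Fox, Sauermann and Wei~\cite{FSW} did the same for random abelian Cayley graphs, and Kiem and Wei~\cite{KW} for Paley graphs of large prime order. The criterion of~\cite{FSW} needs any two neighbourhoods to differ in more than $k^{4/5}$ vertices, so it says nothing about graphs of bounded degree.

We show that cycles are one instance of a general phenomenon among sparse Cayley graphs. Let $\Gamma$ be an abelian group, and let $S=-S$ be a generating set not containing $0$. In $\Cay(\Gamma,S)$, two elements are adjacent if their difference lies in $S$. Call $S$ \emph{admissible} if every coset $C$ of a non-trivial subgroup with $C\subseteq S$ satisfies $C=-C$.

\begin{theorem}\label{thm:main}
For every $D$ there is $k_0$ such that the following holds. If $\Gamma$ is an abelian group of order $k\geq k_0$ and $S$ is an admissible generating set with $|S|\leq D$, then
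$$
\ind(\Cay(\Gamma,S))=\frac{k!}{k^k-k}.
$$
\end{theorem}

The theorem applies to fixed powers of cycles, prisms, M\"obius ladders, and Cartesian products of boundedly many cycles of arbitrary lengths. It also determines the orders for which there are no exceptions at all.

\begin{cor}\label{cor:orders}
Let $D\geq 2$ and let $k$ be large in terms of $D$. All connected abelian Cayley graphs of order $k$ and degree at most $D$ are minimisers if and only if $k$ has no prime factor $p\leq D/2$. In particular, every vertex-transitive graph of large prime order with degree between $1$ and $D$ is a minimiser.
\end{cor}

Indeed, a coset $C\subseteq S$ with $C\neq -C$ is disjoint from $-C$, so $|C|$ is a divisor of $k$ not exceeding $D/2$. Conversely, let $p$ divide $k$, and replace each vertex of $C_{k/p}$ by $p$ independent vertices. The result is a circulant of degree $2p$, and the blow-up of $C_{k/p}$ shows that its inducibility is at least $(p^p/p!)^{k/p}\,k!/k^k$. Finally, vertex-transitive graphs of prime order are circulants.

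Admissibility cannot be weakened to the absence of twins. Let $H_p$ be the Cartesian product of $K_2$ with the blow-up of $C_m$ with parts of size $p$, so that $k=2pm$. This graph has no twins, and $H_{p+1}$ contains at least $(p+1)^m$ induced copies of it. Hence $\ind(H_p)\geq((p+1)/e^2)^m\,k!/k^k$, which exceeds~\eqref{eq:lower} by an exponential factor when $p\geq 7$.

For circulants our method also handles growing degrees, with no condition on the structure of $S$.

\begin{theorem}\label{thm:circ}
Let $k$ be sufficiently large, and let $S\subseteq\{\pm1,\ldots,\pm\lfloor k^{1/9}\rfloor\}$ be a symmetric generating set of $\Z_k$. Then $\Cay(\Z_k,S)$ is a minimiser.
\end{theorem}

When $|S|=2$, both theorems reduce to the result of~\cite{LC,LPC}, which we quote. Our proof treats all degrees $|S|\geq3$ and is self-contained. It does not apply to cycles, and it leaves Conjecture~\ref{conj:PG} open for small $k\geq6$.

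The proof starts from the exclusion principle of~\cite{PG}, as isolated in~\cite{HT}, and averages it over translations, as in~\cite{KNV}. We phrase it in terms of entropy, as was done for a related problem in~\cite{WZL}. We expose a random copy of $H$ beginning with a thin slab, and let $L$ be the excess entropy of that slab. Let $\nu$ be the weight of the host vertices that cannot replace any vertex of the copy. Up to logarithmic factors, we show in the bounded-degree case that $\nu$ is at most $L$, and that $L$ is at most $\nu$ times the relative size of the slab. Hence both are negligible, and a cleaning argument in the spirit of~\cite{BHLP,FHL,FSW} gives the exact result.

Section~\ref{sec:prelim} sets up the structure of $H$ and the entropy tools. The first of the two inequalities is proved in Section~\ref{sec:twins}. Section~\ref{sec:main} contains the second and completes the proof of both theorems. The proof of a rigidity statement, Claim~\ref{cl:rigid}, is given in the appendix.

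\section{Preliminaries}\label{sec:prelim}

Suppose that one of the two theorems fails. Then there is a sequence of counterexamples $H=\Cay(\Gamma,S)$ with $k\to\infty$ and degree $\Delta=|S|\geq3$. We speak of the \emph{bounded case} for Theorem~\ref{thm:main} and the \emph{circulant case} for Theorem~\ref{thm:circ}. We pass to subsequences freely and assume that $k$ is large. Logarithms are natural, and $\eta=k^{-100}$.

We first unroll $H$ into a two-way infinite graph.

\begin{lemma}\label{lem:unroll}
There is an abelian group $\hG$, with surjective homomorphisms $\hG\to\Gamma$ and $\hgt:\hG\to\Z$, such that $S$ lifts bijectively to a symmetric generating set of $\hG$, again denoted by $S$, and the kernel of $\hG\to\Gamma$ is generated by an element of height $q>0$. Moreover, $r=\max_{s\in S}\hgt(s)$ satisfies $r/q\leq 2k^{-1/\Delta}$ in the bounded case. In the circulant case $\hG=\Z$, $q=k$ and $r\leq k^{1/9}$.
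\end{lemma}

\begin{proof}
In the circulant case, the greatest common divisor of the generators is a unit modulo $k$. Dividing by it does not change $H$ up to isomorphism, so we may assume that $S$ generates $\Z$.

In the bounded case put $m=\lceil k^{1/\Delta}\rceil-1$. There are $k>m^{\Delta}$ characters $\Gamma\to\mathbb{R}/\Z$. By the pigeonhole principle, some non-zero character $\chi$ satisfies $\chi(s)=n_s/k$ for all $s\in S$, with integers $|n_s|\leq k/m$. Let $\hG\leq\Gamma\times\Z$ be generated by the pairs $(s,n_s)$. Every $(a,n)\in\hG$ satisfies $\chi(a)=n/k$, so $(0,n)\in\hG$ implies $k\mid n$. Take $\hgt$ to be the second coordinate divided by the greatest common divisor of the $n_s$.
\end{proof}

Let $\hH=\Cay(\hG,S)$. Its vertices are called \emph{positions}, and the positions of a given height form a \emph{layer}. Any $q$ consecutive layers project bijectively onto $\Gamma$, so each layer has size $k/q$. Put
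$$
J=\{v:-r\leq\hgt(v)<3r\},\qquad I=\{v:3r\leq \hgt(v)<q-r\},\qquad \Omega=J\cup I.
$$
Thus $|\Omega|=k$ and $|J|=4rk/q$. Let $S^+$ consist of the generators of positive height. Then
\begin{equation}\label{eq:aperiodic}
v-S^+\neq v'-S^+\quad\text{for all positions } v\neq v'.
\end{equation}
Otherwise $S^+$ would contain a coset of a non-trivial finite subgroup. This coset is disjoint from its negative, so its image in $\Gamma$ would contradict admissibility.

A vertex \emph{splits} a set $M$ if it lies outside $M$ and has both a neighbour and a non-neighbour in $M$. A graph is \emph{prime} if every proper vertex subset of size at least two is split by some vertex.

\begin{lemma}\label{lem:prime}
Every pair of vertices of $H$ is split by at least two vertices. The graph $H$ is prime, and so is $H-a$ for every vertex $a$.
\end{lemma}

\begin{proof}
We first show that a set $M$ with $|M|\geq2$ which lies in the neighbourhood of a vertex is split by two vertices. As $r=o(q)$, we may work in $\hH$. If $M$ lies in one layer, apply~\eqref{eq:aperiodic} to two of its elements. Otherwise let $v$ be a lowest and $v'$ a highest element of $M$, and let $g\in S$ have height $r$. Then $v-g$ and $v'+g$ split $M$.

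This proves the first assertion for pairs with a common neighbour. For other pairs it follows from $\Delta\geq3$. A finite connected vertex-transitive graph has no cut vertex, so $H$ and $H-a$ are connected. In a connected graph, a proper subset that is not split lies in the neighbourhood of a vertex. This proves the second assertion.
\end{proof}

Let $B(v,\rho)$ denote the ball of radius $\rho$ about $v$. Given a partial map $\phi$ from $\hG$ to $\Gamma$, call a position $v$ \emph{good} if $\phi$ is defined on $B(v,\rho)$ and is an injective graph homomorphism there. The radius $\rho$ is supplied by the next claim.

\begin{claim}\label{cl:rigid}
There is a radius $\rho$, constant in the bounded case and $O(r^3)$ in the circulant case, and a finite non-empty set $\cC$ of graph homomorphisms $\hH\to H$, closed under translations of $\hG$, with the following properties.
\begin{enumerate}
\item[(a)] Each $c\in\cC$ is bijective on any $q$ consecutive layers and is an induced embedding on any $q-r$ consecutive layers. Distinct members of $\cC$ differ on $J$.
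\item[(b)] If all positions of $J$ are good for $\phi$, then $\phi$ agrees on $J$ with a member of $\cC$.
\item[(c)] Let $Y$ be a connected set of positions. The maps $\phi$ for which all positions of $Y$ are good have at most $k^2$ different restrictions to $Y$.
\end{enumerate}
\end{claim}

Put $b=|B(0,4)|$ and $K=|B(0,\rho)|$. In the circulant case $b,\Delta=O(r)$ and $K=O(r^4)$. In both cases, therefore, $\rho r=o(q)$ and
\begin{equation}\label{eq:thin}
(r/q)\,bK\Delta^2\log^3k=o(1).
\end{equation}

We turn to the host graph. Let $G=(V,E)$ carry non-negative vertex weights $w$ with $w(V)=k$. A \emph{copy} is a vertex set inducing $H$. Put
$$
N(G,w)=\sum_{\text{copies }Q}\ \prod_{x\in Q}w(x),\qquad \kappa=\frac{k^k}{k^k-k}.
$$
If $N(G,w)\leq\kappa$ always held, uniform weights would give $I_H(n)\leq n^k/(k^k-k)$, and $H$ would be a minimiser. So we may fix a graph $G$ with the fewest vertices such that $\max_wN(G,w)>\kappa$, and weights $w$ attaining this maximum $N$. By minimality, all weights are positive. Let $Q$ be a random copy, chosen with probability $\prod_{x\in Q}w(x)/N$.

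\begin{lemma}\label{lem:weights}
We have $\Prob(x\in Q)=w(x)$ for every $x\in V$, and $\Prob(Y\subseteq Q)\leq e^{|Y|}\prod_{y\in Y}w(y)$ for every $Y\subseteq V$.
\end{lemma}

\begin{proof}
At the maximum all partial derivatives of $N(G,\cdot)$ are equal, and by Euler's identity they equal $N$. This is the first assertion. For the second, increase each weight in $Y$ by $1$. The new value of the polynomial is at least $N\,\Prob(Y\subseteq Q)/\prod_{y\in Y}w(y)$. By maximality and homogeneity it is at most $N(1+|Y|/k)^k$.
\end{proof}

Write $\Ent$ for Shannon entropy. For a random tuple of vertices $Y=(Y_i)$ and a random variable $R$, put
$$
h(Y\mid R)=\Ent(Y\mid R)+\sum_i\E\log w(Y_i).
$$
This quantity obeys the chain rule. If a random vertex $Y$ always lies in a set $A$ determined by $R$, then Jensen's inequality gives
\begin{equation}\label{eq:support}
h(Y\mid R)\leq\E\log w(A)\leq \E w(A)-1.
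\end{equation}
We also need a version which allows errors.

\begin{lemma}\label{lem:fano}
If $Y$ is a random vertex and $A\subseteq V$ is determined by $R$, then
$$
h(Y\mid R)\leq\E w(A)-1+\eta+101\,\Prob(Y\notin A)\log k.
$$
\end{lemma}

\begin{proof}
Let $g$ equal $1$ on $A$ and $\eta/k$ elsewhere, and let $p$ be the conditional law of $Y$ given $R$. Apply $\log x\leq x-1$ to $x=w(Y)g(Y)/p(Y)$ and take expectations.
\end{proof}

For every copy fix an isomorphism $\xi_Q:H\to G[Q]$. Let $c\in\cC$ be uniform and independent of $Q$, and put $X_v=\xi_Q(c(v))$ for $v\in\hG$. The law of $X$ is invariant under translations, and $X$ maps $\Omega$ bijectively onto $Q$. By Lemma~\ref{lem:weights} and Claim~\ref{cl:rigid}(a),
\begin{equation}\label{eq:law}
\Prob(X_v=x)=w(x)/k,\qquad h(X_\Omega)=\log N+\log|\cC|.
\end{equation}

A vertex $y\in V$ \emph{agrees with $v$ at $u$} if $y$ and $X_v$ are both adjacent or both non-adjacent to $X_u$. For $v\in\Omega$, the \emph{twin set} $T_v$ consists of the vertices that agree with $v$ at all $u\in\Omega\setminus\{v\}$. It contains $X_v$. By Lemma~\ref{lem:prime} the twin sets are pairwise disjoint, so $t=\E w(T_v)$, which does not depend on $v$, is at most $1$. Replacing $X_v$ by any member of $T_v$ gives a copy. The \emph{excess entropy} of the slab $J$ is
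$$
L=h(X_J)-\log|\cC|+|J|(1-t).
$$
Finally, put $\beta(x)=\min\{(x-1)^2,|x-1|\}$. We use the elementary inequalities
\begin{equation}\label{eq:beta}
\beta(x)\leq4(x-1-\log x),\qquad \beta(x)\leq2\beta(y)+2|x-y|.
\end{equation}

\section{Twin sets in graphs with small excess entropy}\label{sec:twins}

The following lemma says that, if $L$ is small, then the twin sets cover almost all of $G$ and have almost equal weights.

\begin{lemma}\label{lem:twins}
We have $L\geq0$. With $\delta=b\,(k^{-1}L\log k+\eta)$, we have $1-t=O(\delta)$ and $\E\beta(w(T_v))=O(\delta)$.
\end{lemma}

\begin{proof}
For any ordering of $I$, the chain rule and~\eqref{eq:law} give
\begin{equation}\label{eq:chain}
0<\log N=L+|J|(t-1)+\sum_{v\in I}h\big(X_v\mid X_J,\ (X_u)_{u\text{ before }v}\big).
\end{equation}
We use this first with orderings by height, and then with orderings that postpone a sparse set of positions to the end.

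\medskip\noindent\textbf{Step 1: ordering by height.}
Order $I$ by height, breaking ties arbitrarily. Let $A'_v$ be the set of vertices that agree with $v$ at all $u$ with $0\leq\hgt(u)<\hgt(v)$, and at all predecessors of $v$ in its layer. For $y\in A'_v$, the least non-negative height of a position $u\in\Omega$ with $yX_u\in E$ is $\hgt(v)-r\geq2r$. Together with~\eqref{eq:aperiodic}, this shows that the sets $A'_v$ are pairwise disjoint. They are also disjoint from the sets $T_j$ with $j\in J$, since every $j\in J$ has a neighbour with height in $[0,2r)$. Let $U'$ be the set of vertices lying in none of these sets. By~\eqref{eq:support} and~\eqref{eq:chain},
$$
\E w(U')+\sum_{v\in I}\E\big[w(A'_v)-1-\log w(A'_v)\big]\leq L.
$$
In particular $L\geq0$.

Reversing the order within each layer gives sets $A''_v$ and $U''$ satisfying the same bound, and $A'_v\cap A''_{v'}=\emptyset$ for $v\neq v'$. Put $A_v=A'_v\cap A''_v$ and $U=U'\cup U''$. Then $A_v\supseteq T_v$ consists of the vertices that agree with $v$ at all $u\neq v$ with $0\leq\hgt(u)\leq\hgt(v)$. The sets $T_j$ $(j\in J)$, $A_v$ $(v\in I)$ and $U$ partition $V$, and~\eqref{eq:beta} yields
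\begin{equation}\label{eq:tight}
\E w(U)+\sum_{v\in I}\E\beta(w(A_v))=O(L).
\end{equation}

\medskip\noindent\textbf{Step 2: postponing a sparse set.}
Let $I'=\{v\in I:\hgt(v)<q-4r\}$. Fix a set $Z\subseteq I'$ whose elements have pairwise distance greater than $4$ in $\hH$. For $z\in Z$, let $T^Z_z$ be the set of vertices that agree with $z$ at all positions of $\Omega\setminus Z$. We show that
\begin{equation}\label{eq:holes}
\sum_{z\in Z}\E w(A_z\setminus T_z^Z)=O(L\log k+k\eta).
\end{equation}

Expose $J$, then $I\setminus Z$ in order of height, and then $Z$. We will construct pairwise disjoint random sets $C_v$ $(v\in I)$, disjoint from all $T_j$ $(j\in J)$, such that
\begin{enumerate}
\item[(i)] for $v\notin Z$, the set $C_v$ is determined by the vertices exposed before $X_v$;
\item[(ii)] $\sum_{v\in I\setminus Z}\Prob(X_v\notin C_v)=O(L)$;
\item[(iii)] $C_z\supseteq A_z\cup T^Z_z$ for $z\in Z$.
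\end{enumerate}
Given such sets, bound the terms of~\eqref{eq:chain} by Lemma~\ref{lem:fano} with $A=C_v$ when $v\notin Z$, and by~\eqref{eq:support} with $A=T^Z_v$ when $v\in Z$. Since $|J|t+\sum_{v\in I}\E w(C_v)\leq k$, we obtain
$$
0<L-\sum_{z\in Z}\E w(C_z\setminus T^Z_z)+O(L\log k)+k\eta,
$$
which implies~\eqref{eq:holes}. There are two cases in the construction.

\medskip\noindent\emph{Case 1: at least two generators have height $r$.}
Let $C_v$ be the set of vertices that agree with $v$ at all $u\notin Z$ with $0\leq\hgt(u)<\hgt(v)$. Only pairwise disjointness needs proof. Let $v\neq v'$ with $\hgt(v)\leq\hgt(v')$. It suffices to find two positions of height in $[0,\hgt(v))$, at distance at most $4$ from each other, which split $\{v,v'\}$, since one of them lies outside $Z$. If $\hgt(v)<\hgt(v')$, take two lowest neighbours of $v$. If the heights are equal and $v-S^+$ is disjoint from $v'-S^+$, do the same. Otherwise $v$ and $v'$ have a common neighbour, and by~\eqref{eq:aperiodic} we may take two elements of $(v-S^+)\triangle(v'-S^+)$.

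\medskip\noindent\emph{Case 2: exactly one generator $g$ has height $r$.}
Order the positions of $\Omega$ of non-negative height by height, placing the elements of $Z+g$ last in their layers, and expose $I\setminus Z$ in this order. For $u\notin Z$, let $B_u$ be the set of vertices $y$ for which $u$ is the first position outside $Z$ with $yX_u\in E$. These sets are pairwise disjoint, and those with $\hgt(u)\geq 2r$ avoid all $T_j$ with $j\in J$.

For $v\in I$, let $p(v)$ be the first neighbour of $v$ outside $Z$. Thus $p(v)=v-g$ unless $v\in Z+g$. In all cases $p(v)$ precedes $v$. Indeed, since $\Delta\geq3$, a position $v=z+g$ has a neighbour other than $z$ of height at most $\hgt(v)$, and by the spacing of $Z$ this neighbour lies outside $Z\cup(Z+g)$. It follows that $A_v\subseteq B_{p(v)}$ for all $v\in I$. Also $T^Z_z\subseteq B_{p(z)}$ for $z\in Z$.

By the spacing of $Z$, the only positions sharing a value of $p$ are the pairs
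$$
v=z+g,\qquad v'=p(v)+g\qquad(z\in Z).
$$
Here $v,v'\in I\setminus Z$ and $\hgt(v)<\hgt(v')$. For a position $v$ in no such pair, put $C_v=B_{p(v)}$.

For a pair we must divide $B_{p(v)}$ between $v$ and $v'$ without knowing $X_z$. We do so by the weight of the new neighbours that a vertex brings. Let $\psi(y)$ be the weight of those neighbours of $y$ which lie in no set $B_u$ with $u$ preceding $v$, and put
$$
C_v=\{y\in B_{p(v)}:\psi(y)\leq3/2\},\qquad C_{v'}=B_{p(v)}\setminus C_v.
$$
Properties (i) and (iii) hold. To prove (ii), note that $v+g$ and $v'+g$ lie in $I$. We claim that
\begin{equation}\label{eq:psi}
\psi(X_v)\leq w(A_{v+g})+w(B_v\cap U),\qquad \psi(X_{v'})\geq w(A_{v+g})+w(A_{v'+g}).
\end{equation}

For the first inequality, we have $\psi(X_v)=w(B_v)$. If $B_v$ meets $A_j$, then $p(j)=v$. Either $j=v+g$, or $j=z'+g$ is a neighbour of $v$ for some $z'\in Z\setminus\{z\}$, and the latter contradicts the spacing.

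For the second inequality, we have $A_{v+g}\subseteq B_v$ and $A_{v'+g}\subseteq B_{v'}$. Moreover, $v'$ is adjacent to $v'+g$, and also to $v+g$ because $v+g-v'=v-p(v)\in S$. Its height is at most that of either of these positions. Hence $X_{v'}$ is adjacent to all of $A_{v+g}\cup A_{v'+g}$, and~\eqref{eq:psi} follows.

By~\eqref{eq:psi}, we have $X_v\in C_v$ and $X_{v'}\in C_{v'}$ unless one of $|w(A_{v+g})-1|$, $|w(A_{v'+g})-1|$ and $w(B_v\cap U)$ is at least $1/4$. Summing over the pairs, Markov's inequality and~\eqref{eq:tight} give (ii).

\medskip\noindent\textbf{Step 3: averaging.}
Independently of $X$, select each position of $I'$ independently with probability $1/(2b)$. Let $Z$ consist of the selected positions having no other selected position within distance $4$. For $z\in I'$ and $u\neq z$, the probability that $z\in Z$ and $u\notin Z$ is at least $1/(4b)$. Every vertex outside $T_z$ disagrees with $z$ at some $u\neq z$. Averaging~\eqref{eq:holes} therefore gives
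\begin{equation}\label{eq:average}
\sum_{z\in I'}\E w(A_z\setminus T_z)=O(k\delta).
\end{equation}
By translation invariance, $\E w(A_v)$ is a non-increasing function of $\hgt(v)$. Its average over $I'$ is thus at least its average over $I$, which equals $(k-|J|t-\E w(U))/|I|\geq1-O(L/k)$. As $|I'|\geq k/2$, the bound~\eqref{eq:average} gives $1-t=O(\delta)$. The bound on $\E\beta(w(T_v))$ follows by averaging over $I'$ and using~\eqref{eq:beta}, \eqref{eq:tight} and~\eqref{eq:average}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

A \emph{classification} is a family of disjoint sets $W_a\subseteq V$ $(a\in\Gamma)$, called classes. A vertex is \emph{stray} if it lies in no class. A pair $x\in W_a$, $y\in W_{a'}$ with $a\neq a'$ is \emph{wrong} if exactly one of $xy\in E$ and $aa'\in E(H)$ holds. Its weight is $w(x)w(y)$. The main step is to show that $G$ is extremely close to a balanced blow-up of $H$.

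\begin{lemma}\label{lem:close}
There is a classification with $|w(W_a)-1|\leq k^{-45}$ for all $a$, in which the stray vertices and the wrong pairs have total weight at most $k^{-90}$.
\end{lemma}

We first deduce the theorems from this lemma.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:circ}]
We begin by finding a suitable class for every vertex. Fix $x\in V$ and condition on $x\in Q$. By Lemma~\ref{lem:weights}, the probability that $Q-x$ contains a stray vertex or a wrong pair, or lies within one class, is at most
$$
e^3k^{-90}+k\,e^k2^{k-1}/(k-1)!\leq k^{-80}.
$$
Suppose that none of these happens. No vertex of $Q-x$ splits the intersection of $Q-x$ with a class. By Lemma~\ref{lem:prime}, $Q-x$ therefore has exactly one vertex in every class but one, say $W_a$. As $H$ is regular, the neighbours of $x$ in $Q$ are precisely the vertices in the classes $W_j$ with $aj\in E(H)$.

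Now choose independent vertices $y_j\in W_j$ $(j\in\Gamma)$ with probabilities proportional to their weights. Say that $x$ \emph{fits $a$ at $j$} if the conditions $xy_j\in E$ and $aj\in E(H)$ are both true or both false. Let $E_a$ be the event that $x$ fits $a$ at all $j\neq a$. The sum of $\prod_{y\in Q-x}w(y)$ over the copies containing $x$ is $N>1$, and $(1+k^{-45})^k\leq 1+k^{-43}$. So the previous paragraph gives $\sum_a\Prob(E_a)\geq1-k^{-40}$. Choose $a=a(x)$ with $\Prob(E_a)\geq1/(2k)$.

For $j\neq a$, let $\theta_j$ be the probability that $x$ does not fit $a$ at $j$. With probability at least $\theta_j\Prob(E_a)$, the index $j$ is the only one other than $a$ at which $x$ does not fit $a$. By Lemma~\ref{lem:prime}, this event and the events $E_{a'}$ $(a'\in\Gamma)$ are pairwise disjoint. Hence $\theta_j\leq2k^{-39}$.

Put $V_a=\{x:a(x)=a\}$. If $x\in W_{a'}$ and $a(x)\neq a'$, then some $j$ splits $\{a(x),a'\}$, so $x$ forms wrong pairs with a subset of $W_j$ of weight at least $1/2$. Such vertices $x$ have total weight at most $4k^{-90}$. From now on we use the classification $(V_a)$, which has no stray vertices. Its class weights $x_a=w(V_a)$ satisfy $|x_a-1|\leq k^{-44}$, and each vertex forms wrong pairs with a set of weight at most $k^{-37}$. Let $f\leq k^{-36}$ be the total weight of the wrong pairs. By Lemma~\ref{lem:weights}, the probability that $Q$ contains at least two wrong pairs is at most
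$$
f\,(e^4f+2e^3k^{-37})\leq k^{-30}f.
$$

Consider a copy $Q$ with at most one wrong pair, and choose $x\in Q$ so that $Q-x$ has none. If $Q-x$ lies within one class, then $x$ lies in that class too, since it has at least two neighbours and two non-neighbours in $Q-x$. Otherwise, as above, $Q-x$ meets every class except one, say $V_a$, and the neighbours of $x$ in $Q$ are those prescribed by $a$. Then $x\in V_a$, as otherwise Lemma~\ref{lem:prime} would give two wrong pairs. So $Q$ lies within one class, or is a transversal of the classes with no wrong pair.

Between some two classes the wrong pairs have weight at least $2f/k^2$. Hence the transversals with no wrong pair contribute at most $\prod_ax_a-f/k^2$ to $N$. By the minimality of $G$, the copies within $V_a$ contribute at most $\kappa(x_a/k)^k$. Therefore
$$
N(1-k^{-30}f)\leq\prod_ax_a+\kappa k^{-k}\sum_ax_a^k-f/k^2.
$$
Put $\sigma=\sum_a(x_a-1)^2$. Since $\sum_ax_a=k$, Taylor expansion gives $\prod_ax_a\leq1-\sigma/4$ and $\sum_ax_a^k\leq k+k^2\sigma$. The right-hand side is thus at most
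$$
1+\kappa k^{1-k}-f/k^2=\kappa-f/k^2\leq\kappa(1-k^{-30}f).
$$
Hence $N\leq\kappa$, contradicting the choice of $G$.
\end{proof}

It remains to prove Lemma~\ref{lem:close}. We bound $L$ by describing $X_J$ relative to an independent copy.

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $Q'$ have the law of $Q$ and be independent of $X$. For $a\in\Gamma$, let $W_a$ be the twin set of $\xi_{Q'}(a)$ in $Q'$ if this set has weight at most $2$, and let $W_a=\emptyset$ otherwise. Since $x\leq2\beta(x)$ for $x\geq2$, Lemma~\ref{lem:twins} shows that the stray vertices have expected weight $O(k\delta)$.

\medskip\noindent\textbf{Wrong pairs.}
We show that their expected weight is $O(k\Delta\delta)$. Given a copy and a vertex $x$ of it, call $y$ a \emph{near twin at $x$} if the copy has a vertex $z\neq x$ such that, among the vertices of the copy other than $z$, exactly $x$ is adjacent to just one of $y$ and $z$. By Lemma~\ref{lem:prime}, such a vertex $y$ lies in no twin set. It has at least two neighbours in the copy that are adjacent to $z$, and at most two that are not. So if we fix three neighbours of $y$ in the copy (or both, if there are only two), then $z$ is adjacent to one of them. As $y$ and $z$ determine $x$, a vertex is a near twin at no more than $3\Delta$ vertices.

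Let $x\in W_a$ and $y$ form a wrong pair, and put $x'=\xi_{Q'}(a)$. Then $y$ is a near twin at $x$ for the copy $Q''=Q'-x'+x$. The correspondence $(Q',x',x)\mapsto(Q'',x,x')$ is an involution, and $\Prob(Q')w(x)=\Prob(Q'')w(x')$. Moreover, $x'$ belongs to the twin set of $x$ in $Q''$, which is $W_a$ and has weight at most $2$. Summing over $x'$ first, we find that the expected weight of the wrong pairs is at most $2\cdot3\Delta\cdot k(1-t)=O(k\Delta\delta)$.

\medskip\noindent\textbf{Spoilt vertices.}
Call a vertex of $Q$ \emph{spoilt} if it is stray, or if it forms a wrong pair or shares a class with another vertex of $Q$. By independence and Lemma~\ref{lem:weights}, $Q$ contains on average $O(k\delta)$ stray vertices and $O(k\Delta\delta)$ wrong pairs. The same lemma shows that, with $\ell=\lceil\log k\rceil$, the probability that some class contains $\ell$ vertices of $Q$ is at most $k(2e)^\ell/\ell!\leq\eta$.

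Outside this event, each set $Q\cap W_a$ of size at least two is split by a vertex of $Q$, because $H$ is prime. That vertex is stray or forms a wrong pair with a vertex of $Q\cap W_a$. A stray vertex splits at most $\Delta$ of these sets, and a wrong pair meets at most two of them. The expected number of spoilt vertices is therefore $O(k\Delta\delta\log k)$.

Define a partial map $\phi$ by $\phi(v)=a$ when $X_v\in W_a$. The map $X$ is injective on $B(v,\rho)$, since $\rho r=o(q)$. So $v$ is good whenever no $X_u$ with $u\in B(v,\rho)$ is spoilt. Let $m$ be the number of positions of $J$ that are not good. By translation invariance,
\begin{equation}\label{eq:bad}
\E m=O(|J|K\Delta\delta\log k).
\end{equation}

\medskip\noindent\textbf{The entropy of the slab.}
Let $\Phi$ be the restriction of $\phi$ to $J$. If $m=0$, then $\Phi$ has at most $|\cC|$ possible values, by Claim~\ref{cl:rigid}(b). Suppose that $m\geq1$. The graph $\hH[J]$ is connected (see the start of the appendix), so its good positions form at most $\Delta m$ components. We specify the other $m$ positions with their values, and apply Claim~\ref{cl:rigid}(c) to each component. This leaves at most $(k(k+1))^mk^{2\Delta m}$ possibilities for $\Phi$. Also, the proof of Lemma~\ref{lem:fano}, with unit weights and $A=\{0\}$, gives $\Ent(m)\leq\eta+101\,\E m\log k$. By~\eqref{eq:bad},
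$$
\Ent(\Phi)\leq\log|\cC|+O(|J|K\Delta^2\delta\log^2k).
$$

For $j\in J$, the pair $(Q',\Phi)$ determines the class containing $X_j$, or tells us that $X_j$ is stray. By~\eqref{eq:support}, \eqref{eq:law} and independence,
$$
h(X_j\mid Q',\Phi)\leq\frac1k\,\E\sum_{a:\,W_a\neq\emptyset}w(W_a)\log w(W_a)+O(\delta\log k).
$$
For $0<x\leq2$ we have $x\log x\leq(x-1)+\beta(x)$. The sum of $w(W_a)-1$ over the non-empty classes is at most $0$, because the twin sets have total weight at most $k$ and each discarded one has weight above $2$. Lemma~\ref{lem:twins} now gives $h(X_j\mid Q',\Phi)\leq O(\delta\log k)$.

Since $Q'$ is independent of $X$,
$$
h(X_J)=h(X_J\mid Q')\leq\Ent(\Phi)+\sum_{j\in J}h(X_j\mid Q',\Phi).
$$
Combining these estimates with $1-t=O(\delta)$, we obtain
$$
L=O(|J|K\Delta^2\delta\log^2k)=O\big((r/q)\,bK\Delta^2\log^3k\big)\cdot(L+k\eta).
$$
By~\eqref{eq:thin}, this forces $L\leq k\eta$, and hence $\delta=O(b\eta\log k)$.

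Finally, add together the weight of the stray vertices, the weight of the wrong pairs, and the values of $\beta$ at the weights of the $k$ twin sets of $Q'$. This sum has expectation $O(k\Delta\delta)\leq k^{-90}$. Any $Q'$ for which it is at most $k^{-90}$ gives the required classification.
\end{proof}

\section*{Appendix}

Automorphisms of Cayley graphs of finitely generated abelian groups are known to be affine modulo torsion; see~\cite{Loh,MMV}. We need a local form of this fact, and derive it from the classical principle that bounded harmonic functions on an abelian group are constant. We begin with two observations.

First, consider a slab of at least $2r$ consecutive heights. Any list of generators whose sum leads from one point of the slab to another can be ordered so that the resulting walk stays in the slab. While steps of both signs remain, take an upward step in the lower half of the slab and a downward step in the upper half. The remaining steps are then monotone. In particular, $\hH[J]$ is connected.

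Second, call a real function $g$ on an abelian Cayley graph \emph{harmonic at $y$} if $g(y)$ is the average of $g$ over $y+S$. If $g$ is harmonic on $B(y,n)$ and has oscillation at most $M$ on $B(y,n+1)$, then
\begin{equation}\tag{A}\label{eq:grad}
|g(y+s)-g(y)|\leq M\sqrt{\Delta/n}\qquad(s\in S).
\end{equation}
To see this, take $n$ random steps, each of which chooses a uniform generator and adds it with probability $1/2$. If $R$ is the total displacement, then $g(y)=\E g(y+R)$ and $g(y+s)=\E g(y+s+R)$. Condition on the number $j$ of steps that choose $s$, and on the outcomes of all other steps. The number of times $s$ is added is then binomial, and shifting it by one changes its law by at most $(j+1)^{-1/2}$ in total variation. Since $\E[1/(j+1)]\leq\Delta/n$, the bound~\eqref{eq:grad} follows.

\begin{proof}[Proof of Claim~\ref{cl:rigid}]
\textbf{A local model.}
In the circulant case put $\Lambda=\Z$. In the bounded case we may assume that $\Delta$ is constant. Enumerate $S=\{s_1,\ldots,s_\Delta\}$, and pass to a subsequence along which each relation $\sum_ic_is_i=0$ with $(c_i)\in\Z^\Delta$ is eventually true in $\Gamma$ or eventually false. Let $\Lambda$ be the quotient of $\Z^\Delta$ by the eventually true relations. These form a finitely generated group. So for large $k$ there is a natural homomorphism $\pi:\Lambda\to\Gamma$, which is eventually injective on any given finite set. We regard $S$ as a subset of $\Lambda$.

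The map $\pi$ factors through $\hG$. Indeed, in the notation of Lemma~\ref{lem:unroll}, for each of finitely many generating relations the integer $\sum_ic_in_{s_i}$ is divisible by $k$ and is $o(k)$, so it vanishes. In particular, heights are defined on $\Lambda$.

Let $F$ be the torsion subgroup of $\Lambda$, and put $P=F\cup S$. Then $F$ has height $0$, and $\pi$ is injective on $P$. Write $x\mapsto\bar x$ for the projection onto $\Lambda/F\cong\Z^d$.

\medskip\noindent\textbf{Automorphisms.}
Let $\alpha$ be an automorphism of $\Cay(\Lambda,S)$. As $S=-S$, the coordinates of $\overline{\alpha(x)}$ are harmonic. For $s\in S$, the coordinates of $\overline{\alpha(x+s)}-\overline{\alpha(x)}$ are harmonic and bounded, and hence constant by~\eqref{eq:grad}. So $\alpha$ permutes the cosets of $F$ by an affine map of $\Lambda/F$.

Suppose that $\alpha$ fixes a translate of $P$ pointwise. Then the affine map is the identity. For $s\in S\setminus F$, the set $S\cap(s+F)$ is disjoint from its negative, so by admissibility it is invariant under no non-zero translation. Thus the vertices of $x+s+F$ have distinct neighbourhoods in $x+F$. If $\alpha$ fixes $x+F$ pointwise, it therefore fixes $x+s+F$ pointwise. It follows that $\alpha$ is the identity.

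Let $\cD$ be the set of all maps $\pi\circ\alpha$. Every automorphism maps $x+P$ onto $\alpha(x)+P$, where $\pi$ is injective. Hence \emph{two members of $\cD$ that agree on a translate of $P$ are equal}. The number of automorphisms fixing $0$ is at most $|P|!$ in the bounded case and equals $2$ in the circulant case, so $|\cD|\leq k^2$.

\medskip\noindent\textbf{The radius.}
We choose $\rho$ so that every injective graph homomorphism $f:B(0,\rho)\to\Cay(\Lambda,S)$ agrees on $P+P$ with an automorphism. Suppose that no constant works in the bounded case. Take counterexamples with $f(0)=0$ and $\rho\to\infty$, and pass to a pointwise limit. This is an injective homomorphism of a connected regular graph into itself, and hence an automorphism. This is a contradiction.

In the circulant case put $n=9r^3$ and $\rho=n+4r+2$. Each function $g_s(y)=f(y+s)-f(y)$ takes values in $S$ and is harmonic on $B(0,\rho-2)$. By the first observation, the interval $[-2r,2r]$ is connected, so it lies in $B(0,4r)$. Since $2r\sqrt{\Delta/n}<1$, the bound~\eqref{eq:grad} shows that $g_s$ is constant on this interval. Every integer relation among the generators can be realised as a closed walk in the interval, so $s\mapsto g_s$ extends to a homomorphism $\Z\to\Z$. It permutes $S$, so it is multiplication by $\pm1$. Thus $f(y)=f(0)\pm y$ on $[-2r,2r]\supseteq P+P$.

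In both cases $\pi$ is injective on balls of radius $\rho+1$ when $k$ is large.

\medskip\noindent\textbf{The set $\cC$.}
Let $\cC$ consist of the maps $\hG\to\Gamma$ that are induced by members of $\cD$ and are injective on layer $0$. It contains the projection. If $c$ is induced by a member of $\cD$, then it maps cosets of $F$ bijectively onto cosets of $F$, and it induces an affine surjection $\hG/F\to\Gamma/F$. Let $M$ be the kernel of the linear part. The map $c$ is injective on a given layer if and only if $M$ has no non-zero element of height $0$. This condition does not depend on the layer, so $\cC$ is closed under translations.

Let $c\in\cC$. As $M$ has index $k/|F|$ and a layer contains $k/(q|F|)$ cosets of $F$, we have $\hgt(M)=q\Z$. Thus distinct positions with the same image differ in height by a non-zero multiple of $q$. So $c$ is bijective on any $q$ consecutive layers. Since it maps neighbourhoods onto neighbourhoods, it is an induced embedding on any $q-r$ consecutive layers. As $P$ projects into $J$, property (a) follows.

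Now regard a partial map $\phi$ as a function on $\Lambda$. If $x\in\Lambda$ lies over a good position, then on $B(x,\rho)$ the map $\phi$ lifts to an injective homomorphism into $\Cay(\Lambda,S)$. Hence $\phi$ agrees on $x+P+P$ with a unique $c_x\in\cD$. If $x+s$ also lies over a good position, then $c_x$ and $c_{x+s}$ agree on $x+s+P$, so they are equal. On a connected set of good positions, $\phi$ is therefore determined by one member of $\cD$ and a fixed lift of one position. This proves (c).

Finally, suppose that all of $J$ is good. Its preimage in $\Lambda$ is connected, by the first observation, so $c_x$ equals a single map $c$ on this preimage. Let $y$ belong to the kernel of $\Lambda\to\hG$. Then $c(\cdot+y)$ and $c$ are members of $\cD$ which both agree with $\phi$ on $P$, so they are equal. Hence $c$ induces a map on $\hG$ that agrees with $\phi$ on $J$.

It remains to check injectivity on layer $0$. This holds whenever $\phi$ is injective on $J$, and we read property (b) with this hypothesis included. It is satisfied in the only application of (b), in the proof of Lemma~\ref{lem:close}, provided that $m$ there counts the positions $v\in J$ for which some $X_u$ with $u\in B(v,\rho)$ is spoilt. This is the quantity actually bounded in~\eqref{eq:bad}. All uncounted positions are good, so the estimate for $m\geq1$ is unchanged. When $m=0$, no $X_j$ with $j\in J$ shares its class with another vertex of $Q$, so $\phi$ is injective on $J$.
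\end{proof}

\end{document}
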